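# A short proof that the universal Teichmüller space is Kähler–Einstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takhtajan and Teo proved that the universal Teichmüller space is a complex Hilbert manifold whose Weil–Petersson metric is Kähler–Einstein and negatively curved. We deduce their theorem from one closed formula for the metric in Bers coordinates. Norm bounds give the Hilbert structure, and the quadratic term of the formula gives the curvature.

## 1. Introduction

On the unit disc $\mathbb D$ put $s=1-|z|^2$, $\rho=4s^{-2}$ and $dA=\rho\,dx\,dy$. Write $L^2=L^2(\mathbb D,dA)$, with inner product $(\cdot,\cdot)$, and
$$\Delta=s^2\partial_z\partial_{\bar z},\qquad G=(1-\tfrac12\Delta)^{-1}.$$
A Beltrami differential $\mu$ is *harmonic* if $(\rho\mu)_z=0$. Let $B$ be the space of bounded harmonic differentials, $B_1$ its open unit ball, and $H\subset B$ the Hilbert space of square integrable ones.

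For $\|\lambda\|_\infty<1$, let $w_\lambda$ be the quasiconformal self-map of $\mathbb D$ with Beltrami coefficient $\lambda$ that fixes $-1,-i,1$. The boundary maps $[\lambda]=w_\lambda|_{S^1}$ form a group under composition, the universal Teichmüller space $T(1)$. The *Bers chart* at $\tau\in T(1)$ is
$$\chi_\tau:B_1\to T(1),\qquad \chi_\tau(\kappa)=[\kappa]\,\tau .$$

**Theorem 1** (Takhtajan–Teo [TT]).

**(a)** *The restrictions of the $\chi_\tau$ to $H\cap B_1$ make $T(1)$ a complex Hilbert manifold on which right translations are biholomorphic.*

**(b)** *The Weil–Petersson metric, that is, the right-invariant Hermitian metric equal to $(\cdot,\cdot)$ at the identity, is real analytic and Kähler. Its first derivatives vanish at the centre of each chart.*

**(c)** *Its curvature tensor at the identity is*
$$R(\mu,\bar\nu,\kappa,\bar\lambda)=-\int G(\mu\bar\nu)\,\kappa\bar\lambda\,dA-\int G(\mu\bar\lambda)\,\kappa\bar\nu\,dA .$$

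**(d)** *It is Einstein: for every orthonormal basis $(e_n)$ of $H$,*
$$\sum_n R(\mu,\bar e_n,e_n,\bar\nu)=-\frac{13}{12\pi}\,(\mu,\nu),$$
*and the series converges absolutely.*

**(e)** *All its sectional curvatures, in particular the holomorphic ones, are negative.*

Apart from using the exterior disc, the charts in [TT] are restrictions of those in (a). The manifold structure is therefore the same.

### Previous work

For finite-dimensional Teichmüller spaces, the Kähler property and the first curvature results are due to Weil and Ahlfors [A1], and (c) is due to Tromba [Tr] and Wolpert [W]. Other derivations for compact fibres include those of Siu [Si] and Berndtsson [Bn]. The curvature of $\mathrm{Diff}_+(S^1)$ modulo Möbius maps was computed by Bowick–Rajeev [BR] and Kirillov–Yuriev [KY]. Nag–Verjovsky [NV] identified its metric as the Weil–Petersson metric, and Cui [C] studied the square integrable Teichmüller space.

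The proof of Theorem 1 in [TT] first builds the atlas through a chain of $L^2$ estimates. It then differentiates the Bergman projection twice using Ahlfors' variational formulas, and reduces the resulting iterated principal value integrals by partial fraction identities. An appendix estimates triple integrals to show that the second variation lies in $L^2$. Real analyticity is stated without proof.

Yanagishita [Y] extended this approach to other surfaces of infinite type. Matsuzaki and Wei [M, WM] developed the manifold theory further; see also the survey [SS]. I know of no previous proof of the whole of Theorem 1 that avoids the singular integral calculus.

### What is new

We prove (Theorem 2) that throughout a Bers chart the metric, viewed as an operator $g_\kappa$ on $H$, satisfies
$$g_\kappa^{-1}=P\,(1-\kappa S)^{-1}\,W_\kappa^{-1}\,(1-S^*\bar\kappa)^{-1}\big|_H .$$
Here $P$ is the orthogonal projection onto $H$, $S$ is a fixed contraction with $SS^*=1-G$, and $W_\kappa$ is a bounded positive function.

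This replaces the $L^2$ estimates of [TT, §3.2], the variational calculations of [TT, §§6, 7.1, 7.2], and [TT, Appendix B]. All expansions hold in operator norm, and we integrate by parts only against compactly supported functions. No principal values or boundary terms occur. The Einstein constant comes from a polynomial identity in $s$.

Two ingredients have precedents. Neumann series like $(1-\kappa S)^{-1}$ go back to the solution of the Beltrami equation [A2], and are used in deformation theory by Sun [Su] and Liu–Zhu [LZ]. Lemma 2 rests on the classical behaviour of curvature under deformation by a Codazzi tensor. Smith [Sm, Lemma 5.1.1] makes a similar computation on closed surfaces.

Theorem 1 is proved in §§3–5. Section 6, which is not needed for it, recovers the other results in the abstract of [TT].

## 2. Classical facts

**The Bergman projection.** Put $c=3/(4\pi)$ and
$$K(z,\zeta)=c\,\frac{s(z)^2s(\zeta)^2}{(1-\bar z\zeta)^4},\qquad P\mu(z)=\int K(z,\zeta)\mu(\zeta)\,dA(\zeta).$$
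This formula defines both the orthogonal projection $L^2\to H$ and a bounded projection $L^\infty\to B$. It commutes with the action $\gamma^*\mu=(\mu\circ\gamma)\overline{\gamma'}/\gamma'$ of $\operatorname{Aut}\mathbb D$. Every orthonormal basis of $H$ satisfies $\sum e_n(z)\overline{e_n(\zeta)}=K(z,\zeta)$. In particular $\sum|e_n|^2=c$, and $\|\mu\|_\infty\le\sqrt c\,\|\mu\|_2$ on $H$.

**The Banach structure** [A2, N]. The space $T(1)$ is a complex Banach manifold, $\lambda\mapsto[\lambda]$ is holomorphic, and right translations are biholomorphic. Each $\chi_\tau$ is biholomorphic onto an open set (Ahlfors–Weill). In the chart at the identity, the derivative of $\lambda\mapsto[\lambda]$ at $0$ is $P$.

For $\kappa\in B_1$, the map $w=w_\kappa$ is a smooth diffeomorphism. By the chain rule, $w_\lambda\circ w^{-1}$ has Beltrami coefficient
$$\Big(\frac{\lambda-\kappa}{1-\bar\kappa\lambda}\,\frac{w_z}{\overline{w_z}}\Big)\circ w^{-1}.\tag{1}$$
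Hence the derivative at $[\kappa]$ of right translation by $[\kappa]^{-1}$ is the automorphism
$$L_\kappa=PM_\kappa:B\to B,\qquad M_\kappa\mu=\Big(\frac{\mu}{1-|\kappa|^2}\,\frac{w_z}{\overline{w_z}}\Big)\circ w^{-1}.\tag{2}$$

**The resolvent** [L, Ch. XIV], [St]. The Laplacian is essentially self-adjoint on $C_c^\infty$. Thus $(1-\frac12\Delta)C_c^\infty$ is dense in $L^2$, and $0\le G\le1$. The kernel $G(z,\zeta)$ is strictly positive, symmetric and Möbius invariant, and $G1=1$. For bounded $f$, the function $Gf$ is the unique bounded solution of $v-\frac12\Delta v=f$.

**The Ahlfors–Yau Schwarz lemma** [Ya]. Suppose $h$ is a complete metric on $\mathbb D$ with curvature in $[-a,-1]$, and $e^uh$ is complete with curvature $-1$. Then $1\le e^u\le a$.

## 3. Two lemmas

Let $N$ be the orthogonal complement of $H$ in $L^2$. By Weyl's lemma, $N$ is the closure of $\{V_{\bar z}:V\in C_c^\infty\}$. Put $DV=\rho^{-1}(\rho V)_z$.

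**Lemma 1.** *There is an operator $S$ on $L^2$ with $\|S\|\le1$, $S|_H=0$ and $S(V_{\bar z})=DV$ for $V\in C_c^\infty$. It satisfies $SS^*=1-G$.*

*Proof.* Since $(\log\rho)_{z\bar z}=\rho/2$, we have $\rho\,(DV)_{\bar z}=(\rho V_{\bar z})_z+\frac12\rho^2V$. Multiply by $\bar U$, where $U\in C_c^\infty$, and integrate by parts:
$$(V_{\bar z},U_{\bar z})=(DV,DU)+\tfrac12(\rho V,U).\tag{3}$$
Taking $U=V$ gives $\|DV\|_2\le\|V_{\bar z}\|_2$, so $S$ exists.

Next let $f\in C_c^\infty$ and $\psi=f-\frac12\Delta f$, and take $U=-2\rho^{-1}f_{\bar z}$. Then $DU=-\frac12\Delta f$ and $\frac12(\rho V,U)=(DV,f)$. So (3) reads $(V_{\bar z},U_{\bar z})=(S V_{\bar z},\psi)$. Both $U_{\bar z}$ and $S^*\psi$ lie in $N$, so they are equal. Therefore
$$SS^*\psi=DU=\psi-f=(1-G)\psi .$$
Such $\psi$ are dense in $L^2$. ∎

For $\kappa\in B_1$ write $k=\|\kappa\|_\infty$ and $w=w_\kappa$. Define $u=u_\kappa$ by
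$$e^{u}=\frac{\rho(w)\,|w_z|^2}{\rho}.$$

**Lemma 2.** *We have $1\le e^u\le(1-k^2)^{-1}$. The map $\kappa\mapsto u_\kappa\in L^\infty$ is real analytic near $0\in B$, and*
$$u_\kappa=G(|\kappa|^2)+O(k^3).$$

*Proof.* The pullback of the hyperbolic metric by $w$ is $e^uh_\kappa$, where
$$h_\kappa=|\theta|^2,\qquad \theta=\rho^{1/2}dz+\rho^{-1/2}(\rho\kappa)\,d\bar z .$$
The metric $h_\kappa\ge(1-k)^2h_0$ is complete. Since $(\rho\kappa)_z=0$,
$$d\theta=\alpha\wedge\theta,\qquad \alpha=\tfrac12(\bar\partial-\partial)\log\rho .$$
As $\alpha$ is purely imaginary, this is Cartan's structure equation for $h_\kappa$. So the connection form, and hence the curvature form $-dA$, is independent of $\kappa$. The area form of $h_\kappa$ is $(1-|\kappa|^2)\,dA$, so its curvature is $-(1-|\kappa|^2)^{-1}$. The Schwarz lemma now gives the bounds on $e^u$.

Let $\Delta_\kappa$ be the Laplacian of $h_\kappa$. A metric $e^vh_\kappa$ has curvature $-1$ exactly when
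$$e^v-\tfrac12\Delta_\kappa v-(1-|\kappa|^2)^{-1}=0.\tag{4}$$
Let $\mathcal C^m$ be the Hölder space of real functions with norm
$$\sup_{\gamma\in\operatorname{Aut}\mathbb D}\|v\circ\gamma\|_{C^{m,1/2}(|z|\le1/2)}.$$
The left side of (4) is a real analytic map from a neighbourhood of $0$ in $B\times\mathcal C^2$ to $\mathcal C^0$. Indeed, it commutes with Möbius maps, so it suffices to check this on $|z|\le\frac12$. There the coefficients of $\Delta_\kappa$ are polynomials, with fixed smooth coefficients, in $\kappa$, $\bar\kappa$, their first derivatives and $(1-|\kappa|^2)^{-1}$. Moreover, each derivative of $\kappa$ is $O(k)$ by Cauchy's estimates.

The derivative of (4) in $v$ at the origin is $1-\frac12\Delta:\mathcal C^2\to\mathcal C^0$. It has the bounded inverse $G$, by $\|Gf\|_\infty\le\|f\|_\infty$ and the interior Schauder estimate. The implicit function theorem gives a solution $v_\kappa=O(k)$, analytic in $\kappa$ and smooth in $z$ by elliptic regularity. It is bounded, so $e^{v_\kappa}h_\kappa$ is complete. The Schwarz lemma with $a=1$ gives $v_\kappa=u_\kappa$.

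Finally, (4) yields
$$u=G(|\kappa|^2)+O\big(k^4+k\|u\|_{\mathcal C^2}\big)\quad\text{in }\mathcal C^2 .$$
This gives first $u=O(k^2)$ and then the stated expansion. ∎

## 4. A formula for the metric

Put $W=W_\kappa=e^u/(1-|\kappa|^2)$. In operator formulas, functions act by multiplication. Thus $\kappa G\bar\kappa$ is the operator $\mu\mapsto\kappa\,G(\bar\kappa\mu)$, while $G(|\kappa|^2)$ is a function.

**Theorem 2.** *For every $\kappa\in B_1$, the map $L_\kappa$ restricts to an automorphism of $H$, with $\|L_\kappa^{\pm1}\|_{H\to H}\le(1-k)^{-1}$. The operator $g_\kappa=L_\kappa^*L_\kappa$ on $H$ satisfies*
$$g_\kappa^{-1}=P\,(1-\kappa S)^{-1}\,W^{-1}\,(1-S^*\bar\kappa)^{-1}\big|_H.\tag{5}$$
*It is real analytic in $\kappa$ near $0\in B$, and in operator norm*
$$g_\kappa=1+P\big(\kappa G\bar\kappa+G(|\kappa|^2)\big)\big|_H+O(k^3).\tag{6}$$

*Proof.* A change of variables gives $\|M_\kappa\mu\|_2^2=\int|\mu|^2W\,dA$. By Lemma 2, $1\le W\le(1-k^2)^{-2}$. So $M_\kappa$ is an automorphism of $L^2$ with $M_\kappa^*M_\kappa=W$. Since $\|\kappa S\|\le k$, the operator
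$$J=M_\kappa(1-\kappa S)$$
is also an automorphism of $L^2$, with $\|J^{-1}\|\le(1-k)^{-1}$.

*The key point is that $JN=N$.* Let $V\in C_c^\infty$. Harmonicity means $\kappa_z=-\kappa\rho_z/\rho$. Together with $w_{\bar z}=\kappa w_z$, this gives
$$(\partial_{\bar z}-\kappa\partial_z)(w_zV)=w_z\,(V_{\bar z}-\kappa V_z+\kappa_zV)=w_z\,(1-\kappa S)V_{\bar z}.$$
Since
$$\partial_{\bar w}=\frac{\partial_{\bar z}-\kappa\partial_z}{(1-|\kappa|^2)\,\overline{w_z}},$$
this says that $J(V_{\bar z})=\tilde V_{\bar z}$, where $\tilde V=(w_zV)\circ w^{-1}$. The map $V\mapsto\tilde V$ is a bijection of $C_c^\infty$. Taking closures gives $JN=N$.

Consequently $PJ^{\pm1}P=PJ^{\pm1}$, so $PJ|_H$ and $PJ^{-1}|_H$ are inverse to each other. The first is $L_\kappa=PM_\kappa|_H$, because $S|_H=0$. This proves the norm bounds. Also
$$g_\kappa^{-1}=(PJ^{-1}P)(PJ^{-1}P)^*\big|_H=PJ^{-1}(J^{-1})^*\big|_H,$$
which is (5). Analyticity follows from (5) and Lemma 2.

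To expand (5), write $(1-\kappa S)^{-1}=1+X$. Then $X=\kappa S+O(k^2)$ and $XP=0=PX^*$. By Lemma 2, $W^{-1}=1-|\kappa|^2-G(|\kappa|^2)+O(k^3)$. Hence
$$g_\kappa^{-1}=1+P\big(\kappa SS^*\bar\kappa-|\kappa|^2-G(|\kappa|^2)\big)\big|_H+O(k^3).$$
Substituting $SS^*=1-G$ and inverting gives (6). ∎

Note that $\kappa$ need only be bounded. So (6) contains the first and second variation formulas of [TT, §7] in their full generality.

## 5. Proof of Theorem 1

### Part (a)

Let $F=\chi_\sigma^{-1}\chi_\tau$ be a transition map of the Banach atlas. Translating the point $\chi_\tau(\kappa)=\chi_\sigma(F(\kappa))$ to the identity shows that $L_{F(\kappa)}\,dF_\kappa=L_\kappa$. By Theorem 2, $dF_\kappa$ maps $H$ to $H$ with locally bounded norm. So for small $\mu\in H$, Minkowski's inequality gives
$$\|F(\kappa+\mu)-F(\kappa)\|_2\le\int_0^1\|dF_{\kappa+t\mu}\,\mu\|_2\,dt\le C\|\mu\|_2 .\tag{7}$$

Thus $\mu\mapsto F(\kappa+\mu)-F(\kappa)$ is a bounded map from a ball of $H$ into $H$. Its compositions with point evaluations are holomorphic, and point evaluations span a dense subspace of $H^*$. Hence it is weakly holomorphic, and therefore holomorphic.

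Applying this when $\kappa$ and $F(\kappa)$ lie in $H$ shows that the restricted charts have open overlaps and holomorphic transition maps. The resulting topology is finer than the Banach topology, so it is Hausdorff. Right translation by $\sigma$ is the identity map in the charts $\chi_\tau$ and $\chi_{\tau\sigma}$.

### Parts (b) and (c)

By (2), in every chart the Weil–Petersson metric is $(L_\kappa\mu,L_\kappa\nu)=(g_\kappa\mu,\nu)$. By Theorem 2 it is analytic near the centre, and
$$(g_\kappa\mu,\nu)=(\mu,\nu)+\int G(\mu\bar\kappa)\,\kappa\bar\nu\,dA+\int G(\kappa\bar\kappa)\,\mu\bar\nu\,dA+O\big(k^3\|\mu\|_2\|\nu\|_2\big).$$
There is no linear term, so the fundamental form $\omega$ satisfies $d\omega=0$ at the centre. Every point is the centre of a chart, so (b) follows.

In such coordinates the curvature is
$$R(\mu,\bar\nu,\kappa,\bar\lambda)=-\partial_{t_1}\partial_{\bar t_2}\,(g_{t_1\kappa+t_2\lambda}\,\mu,\nu)\big|_{t=0}.$$
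Reading off the quadratic term gives (c).

### Part (d)

Insert (c) into the series. Since $\sum|e_n(z)e_n(\zeta)|\le c$, the series converges absolutely and may be summed under the integrals. Using $G1=1$, its sum is $-c(\mu,\nu)-(Q\mu,\nu)$, where
$$Q\mu(z)=\int G(z,\zeta)K(z,\zeta)\mu(\zeta)\,dA(\zeta).$$
Now $K(0,\cdot)=cs^2$, the function $G(0,\cdot)$ is radial, and $\mu/s^2$ is antiholomorphic. The mean value property therefore gives
$$Q\mu(0)=c\,\mu(0)\,G(s^4)(0).$$
From $\Delta s^m=m(m-1)s^m-m^2s^{m+1}$ we obtain
$$(1-\tfrac12\Delta)(s^2+s^3)=\tfrac92\,s^4 .$$
So $G(s^4)(0)=\frac49$. Since $Q$ commutes with the Möbius action, $Q\mu=\frac49c\,\mu$ at every point. The Einstein constant is thus
$$-\Big(1+\frac49\Big)\frac3{4\pi}=-\frac{13}{12\pi}.$$

### Part (e)

We write Wolpert's argument [W] as a sum of squares. Let $\mu,\nu\in H$ be linearly independent over $\mathbb R$. The curvature of their plane is a positive multiple of
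$$\Sigma=R(\mu,\bar\nu,\nu,\bar\mu)-\operatorname{Re}R(\mu,\bar\nu,\mu,\bar\nu).$$
Put $f=\mu\bar\nu$ and $b=\operatorname{Im}f$, and let a prime denote evaluation at $\zeta$ instead of $z$. By (c) and the symmetry of $G$,
$$\begin{aligned}-\Sigma&=\iint G(z,\zeta)\big(|\mu|^2|\nu'|^2+\operatorname{Re}(f\bar f'-2ff')\big)\,dA\,dA'\\&=4(Gb,b)+\frac12\iint G(z,\zeta)\,|\mu\nu'-\mu'\nu|^2\,dA\,dA' .\end{aligned}$$
Both terms are nonnegative. If the second vanishes, then $\nu=t\mu$ with $t\in\mathbb C\setminus\mathbb R$. In that case $b=-(\operatorname{Im}t)|\mu|^2$, and the first term is positive. So $\Sigma<0$, and Theorem 1 is proved. ∎

## 6. Complements

Let $f^\lambda=z+a_\lambda/z+\cdots$ be the quasiconformal map of the plane with coefficient $\lambda$ on $\mathbb D$ and $0$ outside. With $\{f,z\}$ denoting the Schwarzian derivative, write the Bers embedding as
$$\beta[\lambda](z)=-\tfrac12s^2\,\bar z^{-4}\{f^\lambda,1/\bar z\}.$$
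Classically [N], $\beta$ is a Möbius equivariant biholomorphism of the Banach manifold $T(1)$ onto an open subset of $B$, and $\beta[\kappa]=\kappa$ on $B_1$. Let $T_0(1)$ be the identity component of the Hilbert manifold $T(1)$.

### 6.1. The Bers embedding

*Regard $B$ as the disjoint union of the cosets of $H$. Then $\beta$ is a biholomorphism of Hilbert manifolds onto its image, and $T_0(1)=\beta^{-1}(H)$.*

*Proof.* For a quasidisc $\Omega$ with hyperbolic metric $\rho_\Omega|dz|^2$, let $A^p(\Omega)$ consist of the holomorphic $\phi$ with $\phi/\rho_\Omega\in L^p(\rho_\Omega\,dx\,dy)$. Up to a constant and changes of variable, $E_\tau=d(\beta\chi_\tau)_0$ is Bers' antilinear operator [N]
$$E_\Omega\phi(z)=\int_\Omega\frac{\overline{\phi(\zeta)}\,d^2\zeta}{\rho_\Omega(\zeta)(\zeta-z)^4},\qquad z\in\Omega' .$$
Here $\Omega,\Omega'$ are the two sides of the quasicircle of $\tau$, placed so that it passes through $\infty$. Thus $E_\Omega:A^\infty(\Omega)\to A^\infty(\Omega')$ is invertible, and by symmetry so is $E_{\Omega'}$.

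Koebe's theorem gives $\int_{\Omega'}|\zeta-z|^{-4}d^2z\le4\pi\rho_\Omega(\zeta)$, and likewise with the sides exchanged. By Schur's test, $\|E_\Omega\|\le4\pi$ on every $A^p$. Under the classical duality $(A^1)^*=A^\infty$, the adjoint of $E_\Omega$ is $E_{\Omega'}$, by Fubini. So $E_\Omega$ is invertible on $A^1\subset A^\infty$ too. Compose $E_\Omega^{-1}$ with the Bergman projection, which is bounded on $L^1$ and $L^\infty$. The Riesz–Thorin theorem then shows that $E_\Omega^{-1}$ is bounded on $A^2$.

Hence $d(\beta\chi_\tau)_\kappa=E_{[\kappa]\tau}L_\kappa$ is an automorphism of $H$ with locally bounded norm. The argument at (7) and the inverse function theorem prove the first claim. For the second, the dilations $rf^\lambda(z/r)$, $0<r\le1$, join any point of $\beta(T(1))\cap H$ to $0$ within that set. ∎

In particular, for $\kappa\in B_1\setminus H$ the points $[t\kappa]$, $0<t<1$, lie in uncountably many different components.

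### 6.2. $T_0(1)$ is a topological group

Right translations permute the components, so $T_0(1)$ is a subgroup.

We first prove a standard estimate (compare [C]). Let $\|\lambda\|_\infty\le k<1$. Then $\beta[\lambda](0)=3a_\lambda=\frac3\pi\int f^\lambda_{\bar z}\,dx\,dy$. The planar Beurling transform is an $L^2$ isometry, so the Beltrami equation and Cauchy–Schwarz give
$$|\beta[\lambda](z)|^2\le\frac{3}{(1-k)^2}\int|K(z,\zeta)|\,|\lambda(\zeta)|^2\,dA(\zeta)$$
at $z=0$. By equivariance this holds at every $z$. Since $\int|K(z,\zeta)|\,dA(z)=3$, we get $\|\beta[\lambda]\|_2\le3\|\lambda\|_2/(1-k)$.

By Lemma 2, the hyperbolic Jacobian $e^u(1-|\kappa|^2)$ of $w_\kappa$ is bounded above and below. So (1) gives
$$\big\|\beta([\lambda][\kappa]^{-1})\big\|_2\le C(k)\,\|\lambda-\kappa\|_2\qquad(\kappa\in B_1,\ \|\kappa\|_\infty,\|\lambda\|_\infty\le k).\tag{8}$$
Therefore $(\sigma,\tau)\mapsto\sigma\tau^{-1}$ is continuous at the identity.

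For conjugation we argue as in [TT]. Fix $\kappa\in H\cap B_1$, let $\nu_j\to0$ in $H$, and put $w_j=w_{\nu_j}$. The operators $U_jf=(f\circ w_j)\,\overline{\partial_z w_j}/\partial_z w_j$ are uniformly bounded on $L^2$ by the Jacobian bound. Also $w_j\to\mathrm{id}$ uniformly and $\partial_z w_j\to1$ locally in measure [A2]. So $U_jf\to f$ in $L^2$, first for $f\in C_c$ and then for all $f\in L^2$.

The coefficient $(\nu_j+U_j\kappa)/(1+\bar\nu_jU_j\kappa)$ of $w_\kappa\circ w_j$ therefore tends to $\kappa$ in $L^2$. By (8), conjugation by $[\kappa]$ is continuous at the identity.

These $[\kappa]$ include a symmetric neighbourhood of the identity. Its finite products form an open and closed subgroup, which must be $T_0(1)$. So every conjugation is continuous at the identity. Together with right translations, this makes $\sigma\tau^{-1}$ continuous everywhere. ∎

### 6.3. Mumford–Miller–Morita forms

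Let $e^{\ell(\kappa,\zeta)}|d\zeta|^2$ be the hyperbolic metric of the fibre $f^\kappa(\mathbb D)$ of the universal curve. The vertical tangent bundle has Chern form $c_1=-\frac i{2\pi}\partial\bar\partial\ell$. This form is right-invariant, because right translations lift to fibre-preserving biholomorphisms [Be]. By the definition of $u$,
$$\ell(\kappa,f^\kappa(z))+\log|f^\kappa_z(z)|^2=u_\kappa(z)+\log\rho(z).\tag{9}$$

The sections $\kappa\mapsto(\kappa,f^\kappa(z))$ are holomorphic, and their tangents at $0$ are the horizontal lifts. By (9) and Lemma 2, $\partial\bar\partial\ell$ equals $G(\mu\bar\nu)(z)$ on the lifts of $\mu,\bar\nu$. Its vertical component is $\rho/2$.

For the mixed component, differentiate (9) in $t$ along $\kappa=t\mu$ to get $\ell_t+\ell_\zeta\dot f+\dot f_z=0$ at $t=0$. Applying $\partial_{\bar z}$ and using $\dot f_{\bar z}=\mu$ gives
$$\ell_{t\bar\zeta}+\ell_{\zeta\bar\zeta}\dot f=-\rho^{-1}(\rho\mu)_z=0.$$
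So the mixed component vanishes. For $n\ge1$, the fibre integral of $(-c_1)^{n+1}$, evaluated on $\mu_1,\bar\nu_1,\dots,\mu_n,\bar\nu_n$, is therefore
$$\frac{i^n(n+1)!}{(2\pi)^{n+1}}\int\det\big[G(\mu_j\bar\nu_l)\big]\,dA .$$
It converges for $\mu_j,\nu_l\in H$ because each entry lies in $L^1\cap L^\infty$. This is the formula of [TT].

### 6.4. The Tromba–Wolpert formula

Let $\Gamma$ be a cofinite Fuchsian group. Read §§3–4 with $\Gamma$-invariant functions, vector fields and Beltrami differentials, taking supports and integrals in $\Gamma\backslash\mathbb D$.

Lemma 1 holds with the same proof, since the quotient is complete. Lemma 2 applies as it stands, and $u_\kappa$ is $\Gamma$-invariant. In Theorem 2, the operators $M_\kappa$, $J$ and $L_\kappa$ now take values in the corresponding spaces for $w_\kappa\Gamma w_\kappa^{-1}$, and the proof is otherwise unchanged. Thus (5), (6) and Theorem 1(b), (c) hold for $T(\Gamma)$, with $G$ the resolvent on the quotient. The averaging procedure of [TT, §8] is not needed.
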